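\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\code}{\mathrm{code}}

\begin{document}
\title{Breaking the $2^{n/\log n}$ Barrier for String Crafting\\ and Graph Embedding Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bodlaender and van der Zanden showed that {\sc String Crafting} and several embedding problems on graphs of pathwidth 1 have no $2^{o(n/\log n)}$-time algorithm, assuming the Exponential Time Hypothesis. The recent refutation of that hypothesis leaves open whether the bound is true. We show that it is not: {\sc String Crafting}, {\sc Orthogonal Vector Crafting}, and {\sc (Induced) Subgraph Isomorphism} and {\sc (Induced) Graph Minor} on graphs of pathwidth 1 can be solved in time
\[2^{O(n(\log\log n)^2/\log^{3/2}n)}.\]
The proof is a reduction to {\sc Set Cover} with small sets, followed by the algorithm of Koana, Kumabe and Nederlof. Any exponent larger than $3/2$ would improve on the fastest known algorithm for sparse {\sc 3-Satisfiability}.

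We also sharpen their hardness results. Formulas with $m$ clauses reduce to instances with $O(m\log m)$ vertices of intervalizing trees with 4 colours (previously 5), and of finding a path or tree decomposition of width 4 (previously 16) with few bags. For intervalizing and for path decompositions, 4 is optimal unless $\mathrm{P}=\mathrm{NP}$. Both decomposition problems are NP-complete for width 4 on connected graphs.
\end{abstract}

\section{Introduction}

A number of packing and embedding problems on sparse graphs can be solved in $2^{O(n/\log n)}$ time. Examples are {\sc Subgraph Isomorphism} on $H$-minor free graphs \cite{BNZ}, {\sc Intervalizing $k$-Coloured Graphs} \cite{BR}, and finding decompositions of fixed width with few bags \cite{BN}. Bodlaender and van der Zanden \cite{BZ} traced this running time to a single problem, {\sc String Crafting}. Their main theorem says that it cannot be solved in $2^{o(n/\log n)}$ time under the Exponential Time Hypothesis (ETH). They derived the same bound for the graph problems, and proposed $2^{\Theta(n/\log n)}$ as the right answer for all of them.

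In October 2026, OpenAI \cite{OpenAI} and Anthropic \cite{Anthropic} announced algorithms that refute the ETH. They solve {\sc 3-Satisfiability} with $n$ variables in $2^{O(n\log\log n/\sqrt{\log n})}$ time, and with $m$ clauses in $2^{O(m/\sqrt{\log m})}$ time (see \cite{MIT}). This removes the evidence for the bounds of \cite{BZ}, but does not by itself give faster algorithms. A permutation of $n/\log n$ strings takes $\Theta(n)$ bits to write down, so the obvious encoding as a formula leads to an exponent no better than about $n/\sqrt{\log n}$.

Our main result is that {\sc String Crafting} can be solved in $2^{O(n(\log\log n)^2/\log^{3/2}n)}$ time (Theorem~\ref{thm:main}). The same holds for {\sc (Induced) Subgraph Isomorphism} and {\sc (Induced) Graph Minor} on graphs of pathwidth 1 (Theorem~\ref{thm:embed}). To our knowledge, the best previous bound for each of these problems was $2^{O(n/\log n)}$. We introduce a common generalization, {\sc Path Crafting}, and reduce it to {\sc Set Cover} with $O(n/\log n)$ elements and sets of size $O(\log\log n)$. A recent algorithm of Koana, Kumabe and Nederlof \cite{KKN} then applies. Cutting a path into pieces that become sets is an idea known from Hamiltonicity \cite{Ned,KT}, and treating short strings by type goes back to \cite{BR,BN,BZ}. What has to be added here is a way to represent linearly many strings and positions by only $O(n/\log n)$ elements while the sets stay small.

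The reductions of \cite{BZ} remain informative, because they turn $m$ clauses into instances of size $O(m\log m)$. They show that our exponent $3/2$ cannot be raised without a faster algorithm for {\sc 3-Satisfiability}. We give reductions of the same size for smaller parameters. For minimum size path and tree decompositions, width 39 was needed in \cite{BN} and width 16 in \cite{BZ}. We need width 4 (Theorems~\ref{thm:mspd} and~\ref{thm:mstd}); for path decompositions, width 3 is polynomial \cite{DKZ}. On connected graphs, both problems were known to be NP-complete from width 5 onwards \cite{DKZ,LMNS}. We settle width 4, which answers a question of Dereniowski, Kubiak and Zwols \cite{DKZ} (Theorems~\ref{thm:mstd} and~\ref{thm:conn}).

For {\sc Intervalizing Coloured Graphs}, three colours are polynomial \cite{BdF} and four are NP-complete \cite{ADS}, but a reduction of size $O(m\log m)$ was known only for five \cite{BZ}. We give one for four colours, on trees with just three vertices of degree greater than two (Theorem~\ref{thm:icg}).

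The two running time bounds, Theorems~\ref{thm:main} and~\ref{thm:embed}, rely on the preprint \cite{KKN}, which builds on \cite{OpenAI,Anthropic}. Our reductions, in both directions, do not depend on these works.

\section{Preliminaries}

\paragraph*{Strings.} We write $|s|$ for the length of $s$, $s(i)$ for its $i$th character, and $\varepsilon$ for the empty string. An \emph{anagram} of $s$ is any rearrangement of its characters. Logarithms are to base 2.

\paragraph*{Graphs.} A \emph{chain} is a graph formed by a sequence of cliques in which consecutive cliques share exactly one vertex and other pairs are disjoint. Its cliques of size two are called \emph{links}. A graph has pathwidth at most 1 exactly if each component is a path (the \emph{spine}) with pendant vertices (\emph{hairs}) attached.

\paragraph*{Decompositions.} We use the standard definitions of tree and path decompositions; width $k$ means bags of size at most $k+1$. Every clique is contained in a bag. The bags that meet a connected vertex set $Z$ form a subtree, and any two adjacent bags of this subtree share a vertex of $Z$. In particular, in a path decomposition, a connected set that avoids a bag lies entirely on one side of it.

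\paragraph*{Hardness.} We call a problem \emph{$m\log m$-hard} if a polynomial-time many-one reduction maps {\sc 3-Satisfiability} instances with $m$ clauses to instances of size $n=O(m\log m)$. Here $n$ is the string length or the number of vertices. For such a problem and any $c>0$, a $2^{O(n/\log^{1+c}n)}$-time algorithm solves {\sc 3-Satisfiability} in $2^{O(m/\log^c m)}$ time, which is not known for any $c>1/2$. Moreover, the Satisfiability Hypothesis of Stearns and Hunt \cite{SH} excludes time $2^{O(n^{1-\delta})}$ for every $\delta>0$ (see \cite{MIT}).

\paragraph*{Set Cover.} We use the following result with $k=O(\log\log N)$.

\begin{theorem}[Koana, Kumabe and Nederlof \cite{KKN}]\label{thm:kkn}
For a family of sets of size at most $k$ over $N$ elements, the minimum size of a set cover can be computed in $2^{O(kN\log\log N/\sqrt{\log N})}$ time. Here $k$ may grow with $N$.
\end{theorem}

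\section{String Crafting and Path Crafting}

The central problem of \cite{BZ} is the following.

\begin{verse}
{\sc String Crafting}\\
{\bf Given:} Binary strings $s,t_1,\ldots,t_h$ with $n=|s|=\sum_i|t_i|$.\\
{\bf Question:} Can $t_1,\ldots,t_h$ be concatenated, in some order, to a string $t$ with $t(i)\le s(i)$ for all $i$?
\end{verse}

{\sc Orthogonal Vector Crafting} asks for $t(i)s(i)=0$ instead, so it is the same problem with $s$ complemented. We solve a more general problem.

\begin{verse}
{\sc Path Crafting}\\
{\bf Given:} Integers $0\le W\le n$, a multiset $M$ of non-empty binary strings of total length at most $n$, and a set of arcs $(a,b,\tau,\omega)$. Each arc goes from $a$ to $b$, where $0\le a<b\le n$ are integers. It has a label $\tau\in M\cup\{\varepsilon\}$ with $|\tau|\le b-a$ and a weight $\omega\in\{0,\ldots,n\}$.\\
{\bf Question:} Is there a path from $0$ to $n$ of weight at least $W$, on which every string occurs as a label at least as often as in $M$?
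\end{verse}

The \emph{length} of an arc or path from $a$ to $b$ is $b-a$.

\begin{theorem}\label{thm:reduction}
In deterministic time $2^{O(n/\log^2n)}$, an instance of {\sc Path Crafting} can be turned into a list of {\sc Set Cover} instances, each with $\Theta(n/\log n)$ elements and sets of size $O(\log\log n)$, such that it has a solution if and only if one of the listed instances does.
\end{theorem}

\begin{proof}
We may assume that $n$ is large. Let
\[\ell=\lfloor\tfrac14\log n\rfloor,\qquad \mu=\lceil\log\log n\rceil,\qquad \Lambda=\lceil\log n\rceil^3,\qquad \beta=\lceil\log\Lambda\rceil=\Theta(\mu).\]
The idea is to cut the path about every $\ell\mu$ positions and to let a single set describe each piece. Two guesses make this affordable. The first reduces the number of objects to be placed to $O(n/\ell)$. The second lets us name each cut point with $\beta$ bits.

\paragraph*{Packages.} A \emph{package} is one of the following: a single string longer than $\ell$, a non-empty multiset of non-empty strings of total length at most $\ell$, or a positive integer. A \emph{splitting} is a list of at most $4n/\ell+4$ packages whose strings together form $M$ and whose integers sum to $W$. Equal packages at different places in the list count as distinct objects.

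Up to order, there are only $2^{O(\sqrt n\log n)}$ splittings, and they can be listed within that time. Indeed, the packages of the first kind are determined by $M$. There are at most $\sum_{j=1}^{\ell}2^j2^{j-1}\le4^\ell\le\sqrt n$ possible packages of the second kind, and each is used at most $n$ times. The integers are described by the multiplicities of those up to $\sqrt n$ and a list of the at most $\sqrt n$ larger ones.

A path \emph{serves} a set $Q$ of packages if its labels include all strings in $Q$, with multiplicities, and its weight is at least the sum of the integers in $Q$.

\paragraph*{Cut points.} Let $J=\lceil n/(\ell\mu)\rceil$, let $x_j=j\ell\mu$ for $0\le j<J$, and let $x_J=n$. A \emph{guide} assigns a number $\gamma(x)\in\{0,\ldots,n\}$ to each multiple $x<n$ of $\Lambda$, and has $\gamma(n)=n$. There are $2^{O(n/\log^2n)}$ guides. For $0<j<J$, let $x'_j$ be the least multiple of $\Lambda$ that is at least $x_j$, or $n$ if that is smaller. Put
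\[D_j=\{x_j,\ldots,x'_j-1\}\cup\{\gamma(x'_j)\},\qquad D_0=\{0\},\qquad D_J=\{n\}.\]
Since $|D_j|\le\Lambda$, we can give the members $y$ of $D_j$ distinct names $b_{j,1}(y)\cdots b_{j,\beta}(y)$ of $\beta$ bits.

\paragraph*{The instances.} We create one instance for each pair of a splitting and a guide. Its elements are
\begin{itemize}
\item the packages of the splitting,
\item elements $c_1,\ldots,c_J$, and
\item elements $(j,i,0)$ and $(j,i,1)$ for $0<j<J$ and $1\le i\le\beta$.
\end{itemize}
Consider any $1\le j\le J$, $y\in D_{j-1}$ and $y'\in D_j$, and any set $Q$ of at most $4\mu+4$ packages. If some path from $y$ to $y'$ (possibly without arcs) serves $Q$, we add the set
\[\{c_j\}\cup Q\cup\{(j-1,i,b_{j-1,i}(y)):i\le\beta\}\cup\{(j,i,1-b_{j,i}(y')):i\le\beta\}.\]
The third part is omitted if $j=1$, and the fourth if $j=J$. We ask for a cover by at most $J$ sets.

There are $\Theta(n/\ell+J\beta)=\Theta(n/\log n)$ elements, and the sets have size $O(\mu)$. There are $n^{O(\mu)}$ choices of $(j,y,y',Q)$. Each $Q$ contains at most $(4\mu+4)\ell$ strings. So we can test a choice in $n^{O(\mu)}$ time, by computing the largest weight of a path from $y$ for every endpoint and every subset of these strings to be collected. The total time is $2^{O(n/\log^2n)}$.

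\begin{lemma}
If one of the instances has a cover by at most $J$ sets, then the {\sc Path Crafting} instance has a solution.
\end{lemma}
\begin{proof}
Every set contains exactly one element $c_j$, so the cover has exactly one set for each $j$. The elements $(j,i,0)$ and $(j,i,1)$ can be covered only by the sets chosen for $j$ and $j+1$, and each of these contains exactly one of the two. Hence the endpoint used by the first set and the starting point used by the second agree in every bit, and are equal. The $J$ paths therefore form a path from $0$ to $n$. Every package is served by at least one of them, so this path is a solution. \qed
\end{proof}

\begin{lemma}
If the {\sc Path Crafting} instance has a solution, then one of the instances has a cover by $J$ sets.
\end{lemma}
\begin{proof}
Divide a solution into \emph{moves}, from left to right. If the next arc is longer than $\ell$, it is a move by itself. Otherwise, the next move is the longest subpath of length at most $\ell$ that starts at the current point. Two consecutive moves have total length more than $\ell$. So at most $2x/\ell+2$ moves start in any range of $x$ consecutive integers.

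Assign the strings of $M$ to distinct arcs with the right labels. Distribute $W$ over the moves in integers, giving no move more than its weight. Since no label is longer than its arc, the strings assigned to a move form at most one package. Its share of $W$ forms at most one more. This yields a splitting.

Let $\nu(x)$ be the first point, at or after $x$, at which a move starts or ends. Take the guide $\gamma=\nu$ and let $y_j=\nu(x_j)$. For $0<j<J$, either $y_j<x'_j$ or $y_j=\nu(x'_j)$, so $y_j\in D_j$; also $y_0=0$ and $y_J=n$. The moves between $y_{j-1}$ and $y_j$ are those that start in $[x_{j-1},x_j)$. There are at most $2\mu+2$ of them, so their packages form a set $Q_j$ of size at most $4\mu+4$. The sets created for $(j,y_{j-1},y_j,Q_j)$, $1\le j\le J$, cover all elements. \qed
\end{proof}

The two lemmas prove the theorem. \qed
\end{proof}

\begin{theorem}\label{thm:main}
{\sc Path Crafting}, {\sc String Crafting} and {\sc Orthogonal Vector Crafting} can be solved in $2^{O(n(\log\log n)^2/\log^{3/2}n)}$ time.
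\end{theorem}

\begin{proof}
For {\sc Path Crafting}, apply Theorem~\ref{thm:kkn} with $N=\Theta(n/\log n)$ and $k=O(\log\log n)$ to each instance given by Theorem~\ref{thm:reduction}.

For {\sc String Crafting}, let $M$ consist of the non-empty strings $t_i$ and let $W=0$. Add the arc $(a,a+|t|,t,0)$ whenever $t\in M$, $a+|t|\le n$, and $t(j)\le s(a+j)$ for all $j$. The strings in $M$ have total length $n$, so a path from $0$ to $n$ that uses all of them uses nothing else. Such paths are exactly the valid concatenations. \qed
\end{proof}

We now turn to hardness. Our reductions for small width and few colours need pieces that match exactly, so we start from the following variant of the construction in \cite{BZ}.

\begin{lemma}\label{lem:words}
Given a 3-CNF formula with $m$ clauses, one can compute in polynomial time a word $w$ of length $O(m)$ and non-empty words $w_1,\ldots,w_h$, over an alphabet of size $O(m)$, with these properties.
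\begin{enumerate}
\item Every letter occurs as often in $w$ as in $w_1,\ldots,w_h$ together.
\item If the formula is satisfiable, then $w$ is a concatenation of $w_1,\ldots,w_h$ in some order.
\item If $w$ is a concatenation, in some order, of anagrams of $w_1,\ldots,w_h$, then the formula is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula reduces in polynomial time to an instance of {\sc 3-Dimensional Matching} with $p=O(m)$ triples (combine \cite{Sch} with \cite[Sect.~4.1]{BN}). Let its classes be $A_1,A_2,A_3$, each of size $q$. We may assume that each element $e$ lies in $d_e\ge1$ triples. The letters are the elements and eight markers $x_0,\ldots,x_7$. The word $w$ is the concatenation, over all triples $(a,b,c)$, of the blocks
\[x_0x_1\,a\,x_2x_3\,b\,x_4x_5\,c\,x_6x_7.\]
The words $w_i$ are:
\begin{itemize}
\item $q$ copies each of $x_0x_1$, $x_2x_3$, $x_4x_5$ and $x_6x_7$;
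\item $p-q$ copies each of $x_0$ and $x_7$;
\item for each $e\in A_j$, one copy of $e$ and $d_e-1$ copies of $x_{2j-1}\,e\,x_{2j}$.
\end{itemize}
Property 1 follows by counting. Given a perfect matching, cut the blocks of its triples in the first of the following ways, and all other blocks in the second:
\[x_0x_1|a|x_2x_3|b|x_4x_5|c|x_6x_7,\qquad x_0|x_1ax_2|x_3bx_4|x_5cx_6|x_7.\]
This gives Property 2. For Property 3, no $w_i$ contains both $x_7$ and $x_0$, so no factor crosses between blocks. The first factor of a block is $x_0x_1$ or $x_0$, and in either case each later factor is forced. So every block is cut in one of the two ways. Each element occurs exactly once as a one-letter word, so the blocks cut in the first way form a perfect matching. \qed
\end{proof}

For the rest of the paper, fix these words and let $\code$ map the letters to distinct binary palindromes of a common length $r=O(\log m)$. We extend $\code$ to words by concatenation. Suppose $\code(w)$ is a concatenation of the strings $\code(w_i)$, some of them reversed. Then all cuts are at multiples of $r$, so $w$ is a concatenation of the $w_i$, some of them reversed, and the formula is satisfiable.

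In particular, taking $s=\code(w)$ and $t_i=\code(w_i)$ shows that {\sc String Crafting} is $m\log m$-hard even when $s$ has as many ones as all $t_i$ together, so that $t=s$ is forced. Replacing $3/2$ in Theorem~\ref{thm:main} by a larger constant would thus speed up {\sc 3-Satisfiability}, even if this were done only for that special case.

\section{Algorithms for Graph Embedding Problems}

In the following four problems we are given a pattern $P$ and a host $G$. On graphs of pathwidth 1, all four are $m\log m$-hard by the reductions in \cite{BZ}.

\begin{theorem}\label{thm:embed}
On hosts of pathwidth 1 with $n$ vertices, {\sc Subgraph Isomorphism}, {\sc Induced Subgraph Isomorphism}, {\sc Graph Minor} and {\sc Induced Graph Minor} can be solved in $2^{O(n(\log\log n)^2/\log^{3/2}n)}$ time.
\end{theorem}

\begin{proof}
By reduction to {\sc Path Crafting}. We may assume that $P$ has at most $n$ vertices and pathwidth at most 1. Fix a spine in each component of $G$, and list the spine vertices $v_1,v_2,\ldots$ in path order, one component after another. Let $d_x$ be the number of hairs at $v_x$, and let $\pi_x=\sum_{y\le x}(1+d_y)$.

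A \emph{model} of $P$ assigns disjoint connected branch sets in $G$ to the vertices of $P$, such that adjacent vertices get adjacent sets. In the induced problems, non-adjacent vertices must get non-adjacent sets. In the subgraph problems, the sets must be singletons. We may assume that isolated vertices get singletons, and that no branch set contains both a spine vertex and a hair.

Let $C$ be a component of $P$ with an edge. As $C$ is connected and $G$ is a forest, the model of $C$ has the following form. It uses a segment $v_x,\ldots,v_y$ of one spine. This segment is divided into consecutive blocks that represent the vertices of a path $c_1,\ldots,c_g$ in $C$. Every other vertex of $C$ is a leaf adjacent to some $c_i$, and is represented by a hair at the $i$th block. Conversely, any such arrangement is an induced model of $C$.

We say that $C$ \emph{fits} $[x,y]$ with $f$ spare hairs if such a model exists and leaves $f$ hairs of the segment unused. This can be tested in polynomial time. Try all paths $c_1,\ldots,c_g$ in $C$, and choose the blocks greedily, each as short as its required number of hairs allows, with the last block taking the rest. In the subgraph problems, we also require $g=y-x+1$.

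Describe $C$ by a string $\tau_C$ of length $|V(C)|$: walk along a spine of $C$, writing a $1$ for each spine vertex and a $0$ for each of its hairs. Let $M$ be the multiset of these strings, and let $W$ be the number of isolated vertices of $P$. The weight of an arc will be the number of vertices that it makes available to isolated vertices.

For the non-induced problems, we take the arcs
\begin{itemize}
\item $(\pi_{x-1},\pi_x,\varepsilon,1+d_x)$ for every $x$, and
\item $(\pi_{x-1},\pi_y,\tau_C,f)$ whenever $C$ fits $[x,y]$ with $f$ spare hairs.
\end{itemize}
For the induced problems, let $(y^+,e_y)=(y+1,d_{y+1})$ if $v_y$ and $v_{y+1}$ are on the same spine, and $(y^+,e_y)=(y,0)$ otherwise. We take the arcs
\begin{itemize}
\item $(\pi_{x-1},\pi_x,\varepsilon,d_x)$ for every $x$, meaning that $v_x$ is unused,
\item $(\pi_{y-1},\pi_{y^+},\varepsilon,1+e_y)$ for every $y$, meaning that $v_y$ is available to an isolated vertex and its successor on the spine is unused, and
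\item $(\pi_{x-1},\pi_{y^+},\tau_C,e_y)$ whenever $C$ fits $[x,y]$, again with the successor of $v_y$ unused.
\end{itemize}
No label is longer than its arc.

Reading a model of $P$ along the spines gives a path from $0$ to $n$ that contains $M$ and has weight at least $W$. In the induced case, this uses that the spine vertex following a component is unused, and that a hair at a used spine vertex cannot hold a separate component. Conversely, the arcs of a solution give disjoint models of the components with edges, and at least $W$ further vertices. In the induced case these are pairwise non-adjacent, because every arc ends with an unused spine vertex or at the end of a spine. Theorem~\ref{thm:main} now applies. \qed
\end{proof}

\section{Path and Tree Decompositions of Width Four}

\begin{verse}
{\sc Minimum Size Path Decomposition of width $k$ ($k$-MSPD)}\\
{\bf Given:} A graph $G$ and an integer $b$.\\
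{\bf Question:} Is there a path decomposition of $G$ with at most $b$ bags and width at most $k$?
\end{verse}

For tree decompositions, the problem is called $k$-MSTD. Adding a universal vertex reduces width $k$ to width $k+1$ in both problems: in a decomposition of the larger graph, the bags that contain the new vertex already decompose the old graph (cf.\ \cite{DKZ}). So we only treat $k=4$, where bags have five places. As in \cite{DKZ}, we use cliques that each need their own bag, and make other edges compete for the remaining places.

\begin{theorem}\label{thm:mspd}
For every $k\ge4$, $k$-MSPD is $m\log m$-hard.
\end{theorem}

\begin{proof}
Encode a word by taking the $\code$ of each letter, replacing every bit $x$ by $00x00$, and inserting a $1$ between consecutive letters. Let $s$ and $t_1,\ldots,t_h$ encode $w$ and $w_1,\ldots,w_h$. These strings start and end with $00$, have at least two zeros between any two ones, and have more than twice as many zeros as ones. By Lemma~\ref{lem:words}, $s$ has as many zeros as the $t_i$ together, and $h-1$ more ones.

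The graph is a disjoint union of chains. The \emph{host} is the chain
\[K_5,\ A_1,\ K_4,K_4,\ A_2,\ K_4,K_4,\ \ldots,\ K_4,K_4,\ A_{|s|},\ K_5,\]
where $A_j$ is a triangle if $s(j)=0$ and a link if $s(j)=1$. For each $t_i$ there is a \emph{guest} chain, whose $j$th clique is a link if $t_i(j)=0$ and a triangle if $t_i(j)=1$. Let $b$ be the number of cliques in these chains that are not links. No two of these $b$ cliques fit in one bag. The graph has $O(m\log m)$ vertices. If it has $T$ triangles among its chain cliques, then it has $T+h-1$ links.

\begin{lemma}
If the formula is satisfiable, there is a path decomposition of width 4 with $b$ bags.
\end{lemma}
\begin{proof}
After renumbering, $s=t_1\,1\,t_2\,1\cdots1\,t_h$. Start with one bag per host clique, in order. If position $j$ of $s$ belongs to some $t_i$, add the corresponding guest clique to $A_j$; together they have five vertices. Between two consecutive positions of the same $t_i$, add the common vertex of the two guest cliques to both $K_4$ bags. If position $j$ is a separating $1$, merge the link $A_j$ into the preceding $K_4$ bag. Now every bag contains exactly one of the $b$ cliques. \qed
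\end{proof}

\begin{lemma}
If there is a path decomposition of width at most 4 with at most $b$ bags, the formula is satisfiable.
\end{lemma}
\begin{proof}
The bags correspond one-to-one to the $b$ cliques. The host stays connected when either $K_5$ is deleted, so the bags of all other host cliques lie between the two $K_5$ bags. No guest crosses a $K_5$ bag. Every bag outside this range belongs to a triangle of a guest that lies outside, and contains at most two links. Guests have more than twice as many links as triangles, so no guest lies outside. We may thus assume that the first $K_5$ is the first bag and the last $K_5$ is the last bag. In particular, every bag contains a host vertex.

It follows that a triangle bag contains at most one link. A guest triangle leaves room for two host vertices, or for one host vertex and one guest vertex. A host triangle touches no link, so a link needs both free places.

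\begin{claim}
The bag of a host triangle contains no host link.
\end{claim}
\begin{proof}
Otherwise some bag is $X=A_i\cup A_j$ with $i<j$. Let $K$ be the $K_4$ that follows $A_i$, and let $K'\ne K$ be the $K_4$ that precedes $A_j$. Let $v\in A_i\cap K$ and $v'\in A_j\cap K'$. The part of the host from $K$ to $K'$, without $v$ and $v'$, is connected and avoids $X$. By symmetry, assume that it lies to the right of $X$. Of the bags of $K$ and $K'$, the one nearer to $X$ contains both $v$ and $v'$, and only one of them is in its own clique. The part of the host from $A_j$ onwards, without $v'$, is connected and meets both $X$ and the last bag. So it has a vertex in that bag too. This makes six vertices. \qed
\end{proof}

A $K_4$ bag can contain a link only if it consists of the $K_4$ and the adjacent host link. Let $S$ be the set of links that lie in such bags. For each, choose one such bag and call it a \emph{stop}. The part of the host before a stop lies to its left, and the part after it lies to its right. The stops divide the other bags into $|S|+1$ compartments, and each guest lies within one compartment.

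Let $z$ be the number of compartments without a guest, so $|S|+1\le h+z$. Each of these has at least two host triangle bags, which contain no link by the claim. All links outside $S$ lie in triangle bags, so
\[T+h-1\le|S|+T-2z\le T+h-1-z.\]
Hence $z=0$ and $|S|=h-1$, and each compartment has exactly one guest.

The host links outside $S$ are now exactly as numerous as the guest triangles, and by the claim they lie in the bags of these triangles. So every guest triangle bag is filled by a host link. The guest links must then lie in the host triangle bags, and these numbers are equal as well. Thus the triangle bags of a compartment pair its cliques $A_j$ with the cliques of its guest, always a link with a triangle, and contain nothing else.

Each such bag separates the host at $A_j$, so the $A_j$ appear in order. Consecutive guest cliques share a vertex that is in no other guest clique, so no triangle bag lies between their bags. Hence the guest appears in order or in reverse order. We conclude that $s$ consists of the $t_i$ in some order, some of them reversed, separated by single ones. Each $|t_i|+1$ is a multiple of $5r+1$, so the separators fall between letters, and Lemma~\ref{lem:words} applies. \qed
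\end{proof}

This completes the reduction. \qed
\end{proof}

For tree decompositions we use a different construction, in which the host itself branches.

\begin{theorem}\label{thm:mstd}
For every $k\ge4$, $k$-MSTD is $m\log m$-hard, even on connected graphs.
\end{theorem}

\begin{proof}
For a letter $\sigma$, let $R_\sigma$ be a path $v_0,\ldots,v_{r+1}$, rooted at $v_0$, with a pendant vertex at $v_j$ whenever bit $j$ of $\code(\sigma)$ is $1$. These rooted trees are pairwise non-isomorphic. For a word $x$, let $R_x$ be obtained by taking the tree of each letter of $x$ and identifying the roots. The rooted tree $R_x$ determines $x$ up to anagrams.

The \emph{host} $H$ has a \emph{backbone} of cliques $F_j=\{u,a_{j-1},a_j,c_j\}$, for $1\le j\le|w|$. To $F_j$ we attach a gadget in the shape of $R_{w(j)}$. The root is represented by $F_j$, and every other vertex by a new $K_4$. Every edge is represented by a triangle that shares one vertex with the $K_4$ at each of its ends. The triangles are pairwise disjoint, and the one at the root uses $c_j$. Joining two of these cliques when they share a vertex other than $u$ gives a tree $\mathcal C$.

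For each $i$, add a \emph{guest} $Q_i$, a copy of $R_{w_i}$, and make its root $\rho_i$ adjacent to $u$. The graph is connected and has $O(m\log m)$ vertices. Let $b$ be the number of nodes of $\mathcal C$. No two of these cliques fit in one bag. By Property 1 of Lemma~\ref{lem:words}, the guests have as many edges as there are triangles in $\mathcal C$, and as many non-root leaves as the trees $R_{w(j)}$ together.

Suppose $w$ is a concatenation of the $w_i$. Use $\mathcal C$ as the decomposition, and add $\rho_i$ to the backbone bags of the positions taken by $w_i$. In the gadgets at these positions, add the corresponding vertex of $Q_i$ to each $K_4$ and the corresponding edge to each triangle. This decomposition has width 4 and $b$ bags.

Conversely, take a tree decomposition of width at most 4 with at most $b$ bags. Its bags correspond one-to-one to the nodes of $\mathcal C$. A guest edge fits only in a triangle bag, so by counting, every triangle bag is filled by its own guest edge. A bag that meets a guest therefore meets only that guest, and contains no host vertex outside its clique.

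Let $T_i$ be the subtree of bags that meet $Q_i$. Since $H-u$ is connected and meets every bag, adjacent bags share a vertex of $H-u$. Hence $T_i$ is also a subtree of $\mathcal C$. Because of the edge $u\rho_i$, it contains a backbone bag holding $\rho_i$. The $T_i$ are disjoint and cover all triangles. So they divide the backbone into intervals, and $T_i$ contains all triangles of the gadgets on its interval. Adjacent bags of $T_i$ share a guest vertex, so all its backbone bags hold $\rho_i$.

Let $w'_i$ be the factor of $w$ on the interval of $T_i$. Each edge $e$ of $R_{w'_i}$ has a triangle bag, which holds a guest edge $x_ey_e$. Here $x_e$ denotes the guest vertex in the $K_4$ bag above it. Then $y_e$ occurs only in this triangle bag and below it. So $e\mapsto y_e$ is an injection into $V(Q_i)\setminus\{\rho_i\}$. It is a bijection, since $Q_i$ has one edge for each triangle in $T_i$.

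If the lower end of $e$ is a leaf, then $y_e$ is a leaf of $Q_i$. By counting, these are all the non-root leaves of the guests. For every other $e$, the vertex $y_e$ is thus on a second guest edge, further down, and so it lies in the $K_4$ bag at the lower end of $e$. It follows that mapping the root to $\rho_i$, and the lower end of each $e$ to $y_e$, is a rooted isomorphism from $R_{w'_i}$ to $Q_i$. Hence $w'_i$ is an anagram of $w_i$, and the formula is satisfiable. \qed
\end{proof}

The graph in Theorem~\ref{thm:mspd} is connected when $k\ge5$. The next result settles the case left open in \cite{DKZ}, although not by a reduction of size $O(m\log m)$.

\begin{theorem}\label{thm:conn}
$4$-MSPD is NP-complete on connected graphs.
\end{theorem}

\begin{proof}
Membership in NP is clear. Given positive integers $a_1,\ldots,a_h$ in unary, with sum $qB$ and $B\ge2$, it is NP-hard to decide whether they can be split into $q$ groups of sum $B$ \cite{GJ}.

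Take four cliques $L_0,L_1,R_1,R_0$ of size five, with $|L_0\cap L_1|=|R_0\cap R_1|=3$ and $L_1\cap R_1=\{u\}$, and with all other pairs disjoint. Let $c$ be the vertex of $L_1$ outside $L_0\cup\{u\}$, and define $c'\in R_1$ likewise. Connect $c$ to $c'$ by a \emph{host} chain, made of $q$ runs of $B$ links, separated by $q-1$ copies of $K_4$. For each $i$, add a \emph{guest} chain in which $a_i+1$ triangles alternate with $a_i$ links, and join one of its vertices to $u$. Let $b=4+(q-1)+\sum_i(2a_i+1)$.

Given the groups, start with $L_0,L_1$, end with $R_1,R_0$, and put $u$ in all bags in between. Traverse each run together with the guests of one group. Each guest link shares a bag with the next host link, and each guest triangle with the current host vertex. Each $K_4$ gets its own bag. This uses $b$ bags.

Conversely, take a decomposition of width at most 4 with at most $b$ bags. The four large cliques are bags; say $L_1$ is to the left of $R_1$. The bag $L_0$ is not between them, since it lacks $u$. It is not beyond $R_1$, since $R_1$ avoids $L_0\cap L_1$. So the order is $L_0,L_1,R_1,R_0$.

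Every guest avoids these four bags and has a neighbour of $u$. No guest triangle fits between $L_0$ and $L_1$, or between $R_1$ and $R_0$. So all guests lie between $L_1$ and $R_1$. The same is true of the host without $c$ and $c'$, as it is connected and adjacent to both.

Each bag in this range contains $u$ and a host vertex, and hence at most one guest clique. A bag with a $K_4$ is filled by it and $u$. This accounts for all $b$ bags. A host link fits only in the bag of a guest link, at most one per bag, and there are $qB$ of each. The $K_4$ bags separate the runs, and no guest crosses them. So the guests that accompany each run have exactly $B$ links. \qed
\end{proof}

\section{Intervalizing Four-Coloured Graphs}

\begin{verse}
{\sc Intervalizing $k$-Coloured Graphs}\\
{\bf Given:} A graph, properly coloured with $1,\ldots,k$.\\
{\bf Question:} Can each vertex $v$ be given a closed interval $I(v)$, such that adjacent vertices get intersecting intervals and distinct vertices of the same colour get disjoint ones?
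\end{verse}

Equivalently, we ask for a path decomposition in which no bag repeats a colour. The reduction in \cite{BZ} spends a separate colour on marking the ones of a string. We save this colour by storing the string in the colouring of a path. The barriers follow \cite{ADS,BZ}.

\begin{theorem}\label{thm:icg}
{\sc Intervalizing $4$-Coloured Graphs} is $m\log m$-hard, even on trees with three vertices of degree greater than two.
\end{theorem}

\begin{proof}
Let $s=\code(w)$ and $t_i=\code(w_i)$, written over $\{2,3\}$ instead of $\{0,1\}$. Let $N=|s|$, and let $t_0$ be any string over $\{2,3\}$ of length $N+1$. For $t=x_1\cdots x_j$, write $t^+=1x_11x_2\cdots1x_j1$.

\paragraph*{Host path.} Take a path $p_0,\ldots,p_{2N}$ with colour sequence $s^+$.

\paragraph*{Guest paths.} For $t=x_1\cdots x_j$, let $Q(t)$ be a path with colour sequence $3\,B(x_1)\cdots B(x_j)\,2$, where $B(2)=2313$ and $B(3)=2123$. The \emph{missing colour} of an edge is the colour in $\{1,2,3\}$ that neither end has. Listing the missing colours along $Q(t)$, and merging consecutive repetitions, gives exactly $t^+$.

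\paragraph*{Barriers.} A barrier has a centre of colour 1 with six neighbours, two of each of the colours $2,3,4$. Each of these has its own further neighbour of colour 1, its \emph{tip}. Take two barriers, with centres $z$ and $z'$. Let $y$ and $y'$ be neighbours of colour 2 of $z$ and $z'$, respectively, and identify their tips with $p_0$ and $p_{2N}$. Let $u$ and $u'$ be the neighbours of $z$ of colour 4. Join $u$ to the first vertex of each of $Q(t_1),\ldots,Q(t_h)$. Join the tip of $u'$ to the first vertex of $Q(t_0)$.

The result is a properly coloured tree with $O(m\log m)$ vertices. Only $z$, $z'$ and $u$ have degree greater than two.

\begin{lemma}
If the formula is satisfiable, the tree can be intervalized.
\end{lemma}
\begin{proof}
We list the bags. To lay out a barrier, split the neighbours of the centre into two triples with colours $2,3,4$. Keep the first triple while its tips, and then the centre, join it one at a time. Then keep the second triple while the centre, and then its tips, join it one at a time.

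Begin with the edges of $Q(t_0)$, in order towards the tip of $u'$. Continue with the barrier of $z$, starting with this tip and ending with $p_0$, with $y$ and $u$ in the second triple. End with the barrier of $z'$, starting with $p_{2N}$ and with $y'$ in the first triple.

Between the barriers, keep $u$ in every bag. Traverse the guests in an order in which the $t_i$ concatenate to $s$. For each guest edge, make a bag with its ends and the current host vertex, which has the missing colour. When the missing colour changes between two edges with common end $v$, insert a bag with $v$, the current host vertex and the next one. These host vertices have the two missing colours, and $v$ has neither. Each guest starts at the host vertex of colour 1 at which the previous guest ended. \qed
\end{proof}

\begin{lemma}
If the tree can be intervalized, the formula is satisfiable.
\end{lemma}
\begin{proof}
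The interval of a neighbour of $z$ meets $I(z)$, and also meets the interval of its tip, which is disjoint from $I(z)$. So it contains an endpoint of $I(z)$. The two neighbours of each colour contain different endpoints. Hence each endpoint of $I(z)$ is covered in all four colours by $z$ and its neighbours, and lies in no other interval. The same holds for $z'$.

Assume that $I(z)$ is to the left of $I(z')$, and let $(\alpha,\alpha')$ be the gap between them. The intervals of the path $p_0,\ldots,p_{2N},y',z'$ avoid $\alpha$, so they lie to its right. Hence $I(y)$ contains $\alpha$, and similarly $I(y')$ contains $\alpha'$. So the path $H=(y,p_0,\ldots,p_{2N},y')$ covers $[\alpha,\alpha']$.

Let $u^*$ be the one of $u,u'$ whose interval contains $\alpha$. A path hanging from $u^*$ avoids the endpoints of $I(z)$ and $I(z')$. It has a vertex of colour 1, so it is not inside $I(z)$. Therefore it lies in $(\alpha,\alpha')$.

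For each edge $e$ of the guests hanging from $u^*$, pick a point $\theta(e)$ common to the intervals of its ends. This point is also covered by a vertex $f(e)$ of $H$. That vertex has the missing colour of $e$, and no further vertex with a colour in $\{1,2,3\}$ covers $\theta(e)$. In particular, the points $\theta(e)$ are distinct. The vertices of $H$ before $f(e)$ lie to the left of $\theta(e)$. So if we sort the edges by $\theta$, then $f(e)$ never moves backwards along $H$.

If $e$ and $e'$ are consecutive edges of a guest, their common end covers everything between $\theta(e)$ and $\theta(e')$, so no other point $\theta(e'')$ lies in between. The edges of each guest are thus consecutive in the sorted order, and appear in path order or in reverse.

It follows that each guest $Q(t)$ spans a subpath of $p_0,\ldots,p_{2N}$ whose colour sequence contains $t^+$ or its reverse as a subsequence, and that these subpaths are edge-disjoint. The subpath of $Q(t)$ has at least $2|t|$ edges. Since $|t_0|>N$, we have $u^*=u$. Since $\sum_{i\ge1}2|t_i|=2N$, the subpaths partition the edges of the host path, and each has colour sequence exactly $t_i^+$ or its reverse. So $s$ is a concatenation of the $t_i$, some of them reversed, and the formula is satisfiable. \qed
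\end{proof}

This completes the reduction. \qed
\end{proof}

\section{Conclusions}

We have shown that $2^{\Theta(n/\log n)}$ is not the right running time for {\sc String Crafting}, nor for subgraph and minor problems on graphs of pathwidth 1. The exponent can be lowered to $n/\log^{3/2-o(1)}n$, and a higher power of the logarithm would require progress on {\sc 3-Satisfiability}. The same obstacle is present for intervalizing with four colours and for decompositions of width four.

Our algorithm depends on a solution crossing each cut in a way that $O(\log\log n)$ bits can describe. When several components are in progress at once, it seems necessary to pass on their identities, which takes about $\log n$ bits. We therefore obtain no faster algorithm for hosts of larger pathwidth, for intervalizing, or for the two decomposition problems. It would be interesting to know whether these can be solved in $2^{o(n/\log n)}$ time as well. We also leave open the complexity of $3$-MSTD, and whether $4$-MSPD is $m\log m$-hard on connected graphs.

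\end{document}
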